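\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\B}{\mathrm B}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\GT}{\widehat{\mathsf{GT}}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\mathrm i}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Betti harmonic coproducts at finite levels]{The Betti harmonic coproducts at finite levels.\\ Cyclotomic and profinite comparison theorems}
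\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Furusho defined two `Betti' harmonic coproducts from the group algebra of the free group of rank two. They showed that, after completion at the augmentation ideal, every associator carries them to their de Rham counterparts. We extend this theorem to the completions defined by finite quotients of the free group. (a) In characteristic zero, only the cyclotomic quotients give continuous coproducts. At each cyclotomic level, the pairs which relate the Betti and de Rham coproducts are exactly the points of Racinet's double shuffle torsor. This solves a problem of Enriquez and Yaddaden. (b) With coefficients in $\Zh$, the coproducts extend to the full profinite completion, and the profinite Grothendieck--Teichm\"uller group preserves them up to the adelic beta function. We also prove a partial converse of (b).
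\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

\subsection{The context}

\subsubsection{The comparison theorem in level one}
Racinet \cite{R} expressed the double shuffle relations between multiple zeta values by means of a `de Rham' harmonic coproduct. Starting from ideas of Deligne and Terasoma \cite{DT}, Enriquez and Furusho \cite{EF1} found its `Betti' counterpart. It consists of explicit coproducts $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$ on a subalgebra and on a quotient module of the group algebra of the free group $F_2=\langle X_0,X_1\rangle$.

Their main result (\cite{EF1}, Theorems 10.9 and 11.13) is that every associator takes these coproducts to the de Rham ones, up to a quotient of $\Gamma$-functions. In \cite{EF2}, this property is used to describe Racinet's torsor. The Betti coproducts are defined before completion, but these theorems concern only their completions at the augmentation ideal.

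\subsubsection{Cyclotomic levels}
For $N\geq1$, let $G$ be the group of complex $N$-th roots of unity and let $\omega:=e^{2\pi\ii/N}$. Racinet's theory applies to multiple polylogarithms evaluated on $G$. Its Betti side should be given by the completion of the group algebra relative to the quotient
\begin{equation}\label{quot}
F_2\to G,\qquad X_0\mapsto\omega,\quad X_1\mapsto1.
\end{equation}
Yaddaden \cite{Y2} proved that transporting the de Rham coproduct of level $N$ to this completion, by a point of the double shuffle torsor, gives a coproduct $\hat\Delta^{\W,\B}_N$ independent of the point. This gives no formula for $\hat\Delta^{\W,\B}_N$ when $N\geq2$.

Enriquez and Yaddaden \cite{EY} then proved that $\Delta^{\W,\B}$ respects the filtration attached to \eqref{quot} and has the expected associated graded map. They posed the problem of showing that $\hat\Delta^{\W,\B}_N$ is the completion of $\Ad(X_1^a\otimes X_1^b)\circ\Delta^{\W,\B}$ for suitable $a,b\in\mathbb Z$.

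\subsubsection{The profinite completion}
The pro-$p$ completion of $F_2$ embeds in its prounipotent completion over $\mathbb Q_p$, so the theorem of \cite{EF1} applies to it (see \cite{EF3}). The profinite completion has no such embedding. I do not know of any earlier construction of harmonic coproducts for it.

\subsection{The objectives and results}

The objective of this paper is to extend the comparison theorem to all the completions of this kind. The results are the following.

(a) For every $N\geq1$, a pair $(\mu,\Psi)$ relates the explicit Betti coproducts to the de Rham coproducts of level $N$ if and only if it belongs to the double shuffle torsor (Theorem \ref{thm:cyc}). The problem of \cite{EY} therefore has a positive answer, with $a=b=0$ (Corollary \ref{cor:EY}).

(b) In characteristic zero, these are all the possible levels: the quotients \eqref{quot} are the only finite quotients of $F_2$ for which $\Delta^{\W,\B}$ is continuous (Proposition \ref{prop:range}).

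(c) Over $\Zh$, all the finite quotients of $F_2$ can be taken together. The two Betti coproducts extend to the profinite completion (Proposition \ref{prop:cont}). Every element of the profinite Grothendieck--Teichm\"uller group $\GT$, and so every element of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, preserves them up to its beta function (Theorem \ref{thm:prof}).

One would like the property in (c) to characterize $\GT$. This is not proved here. We only show that it forces compatibility with the exchange of the punctures $0$ and $\infty$ (Proposition \ref{prop:conv}). Nor do we consider whether the double shuffle relations imply the associator relations.

\subsection{The contents of the present paper}

Part 1 sets up the Betti and de Rham frameworks and proves (b).

Part 2 proves (a), without using braids. We compute the polar parts of a generating series of the Betti generators (\S\ref{sect:polar}). For the Knizhnik--Zamolodchikov (KZ) series, this identifies the generating series with a doubly infinite product of group-like elements (\S\ref{sect:KZ}). The general case then follows from the known torsor and stabilizer theorems (\S\ref{sect:cyc}). The coefficients of the product are colored multitangent functions. The identity of \S\ref{sect:KZ} is a form of their reduction to monotangent functions, due to \'Ecalle and Bouillot (see \cite{Bo}, and \cite{K} in level $N$). One-sided products of the same kind, in level one, are studied in \cite{Ma}.

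Part 3 proves (c) and its partial converse. It starts from the matrix formulas of \cite{EF1}. The intertwining matrices, which are computed explicitly there, are here controlled through centralizers in profinite group rings. A related passage from intertwiners to the harmonic coproduct appears, on the de Rham side, in \cite{EF4}.

\subsubsection{Conventions}
The letter $\kk$ denotes a commutative $\mathbb Q$-algebra, and $\Ad(u)(a):=uau^{-1}$. Tensor products of complete modules are completed. The coefficient of a word $w$ in a series $\Psi$ is denoted $(\Psi|w)$.

\part{The Betti and de Rham frameworks}

\section{The Betti framework}

We recall the Betti coproducts in \S\ref{sect:betti}, and determine in \S\ref{sect:range} the finite quotients of $F_2$ for which they are continuous.

\subsection{The coproducts $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$}\label{sect:betti}

The following is taken from \cite{EF1}, \S2. Set
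$$
\V^\B:=\kk F_2,\qquad \W^\B:=\kk\oplus\V^\B(X_1-1),\qquad \M^\B:=\V^\B/\V^\B(X_0-1).
$$
The class $1_\B$ of $1$ is a basis of the $\W^\B$-module $\M^\B$. The algebra $\W^\B$ is generated by $X_1^{\pm1}$ and by the coefficients of the two series
$$
S^\pm(q):=(1-qX_0^{\pm1})^{-1}(1-qX_0^{\pm1}X_1^{\pm1})=1+\sum_{k\geq1}q^kX_0^{\pm k}(1-X_1^{\pm1}).
$$
The coproduct $\Delta^{\W,\B}$ is the algebra morphism for which $X_1$, $S^+(q)$ and $S^-(q)$ are group-like. One sets $\Delta^{\M,\B}(w\cdot1_\B):=\Delta^{\W,\B}(w)\cdot1_\B^{\otimes2}$. In both cases the counit is the augmentation $\varepsilon$.

The same elements generate the ring $\mathbb Z\oplus\mathbb ZF_2(X_1-1)$, by induction on the number of letters $X_1^{\pm1}$ in a word. So both coproducts are defined over $\mathbb Z$.

\subsection{The possible levels}\label{sect:range}

\begin{prop}\label{prop:range}
Let $\kk=\mathbb C$, let $H$ be a finite quotient of $F_2$, and let $J:=\ker(\mathbb CF_2\to\mathbb CH)$. Assume that $\Delta^{\W,\B}$ is continuous for the filtration $(J^j\cap\W^\B)_{j\geq0}$ and its tensor square. Then $X_1$ is trivial in $H$, so that $H$ is one of the quotients \eqref{quot}.
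\end{prop}

\begin{proof}
View $L:=\mathbb CH$ as a $\W^\B$-module. By continuity, each $L^{\otimes n}$ is killed by a power of $J\cap\W^\B$. Its composition factors are therefore among the finitely many simple modules over the finite-dimensional algebra $\W^\B/(J\cap\W^\B)$. So the eigenvalues of $S^+(q)$ on all the $L^{\otimes n}$ form a finite subset of an algebraic closure of $\mathbb C(\!(q)\!)$.

As $S^+(q)$ is group-like, this subset contains all the positive powers of its eigenvalues on $L$. These eigenvalues are nonzero, so they are roots of unity. The characteristic polynomial of $S^+(q)$ on $L$ is then independent of $q$, and its value at $q=0$ shows that $S^+(q)$ is unipotent on $L$.

On $L$, the series $S^+(q)$ is a rational function of $q$ with value $X_1$ at $q=\infty$. So $X_1$ is unipotent on $L$. Having finite order, it is trivial.
\end{proof}

\section{The de Rham framework of level $N$}

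We fix $N\geq1$ until the end of Part 2. We recall the formalism of \cite{R}, in the crossed product form of \cite{Y1}, in \S\S\ref{sect:DR} and \ref{sect:torsor}. The comparison morphisms are defined in \S\ref{sect:comp}.

\subsection{The coproducts $\Delta^{\W}$ and $\Delta^{\M}$}\label{sect:DR}

Let $\V$ be the complete graded $\kk$-algebra with generators $e_0,e_1$ of degree $1$ and $[g]$ ($g\in G$) of degree $0$, and relations $[g][h]=[gh]$, $[1]=1$, $[g]e_0=e_0[g]$. Set
$$
\W:=\kk\oplus\V e_1,\qquad \M:=\V\Big/\Big(\V e_0+\sum_{g\in G}\V([g]-1)\Big).
$$
The class $1_\DR$ of $1$ is a basis of the $\W$-module $\M$. The algebra $\W$ is topologically free on the elements $y_{k,g}:=-e_0^{k-1}[g]e_1$, for $k\geq1$ and $g\in G$. The harmonic coproducts are the algebra morphism and the linear map given by
$$
\Delta^\W(y_{k,g})=y_{k,g}\otimes1+1\otimes y_{k,g}+\sum_{k'+k''=k,\ g'g''=g}y_{k',g'}\otimes y_{k'',g''},
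$$
and $\Delta^\M(w\cdot1_\DR)=\Delta^\W(w)\cdot1_\DR^{\otimes2}$. In $\W^{\otimes2}$ we write $e_1,f_1$ for $e_1\otimes1$ and $1\otimes e_1$.

\subsection{The double shuffle torsor}\label{sect:torsor}

Set $e_g:=[g]e_1[g]^{-1}$. The elements $e_0$ and $e_g$ ($g\in G$) generate a free subalgebra of $\V$. Let $\mathcal G$ be the set of exponentials $\Psi$ of Lie series in these elements such that $(\Psi|e_0)=(\Psi|e_1)=0$. For $\Psi\in\mathcal G$, set
$$
\Gamma_\Psi(t):=\exp\Big(\sum_{n\geq2}\frac{(-1)^{n+1}}n(\Psi|e_0^{n-1}e_1)t^n\Big),\qquad\Psi^\natural:=\Gamma_\Psi(-e_1)^{-1}\Psi,
$$
and define $H_\Psi\in\W$ by $H_\Psi\cdot1_\DR=\Psi^\natural\cdot1_\DR$.

\begin{defn}
For $\mu\in\kk$, $\DMR_\mu(\kk)$ is the set of $\Psi\in\mathcal G$ such that $H_\Psi$ is group-like for $\Delta^\W$ and
\begin{align}
(\Psi|e_0e_1)&=\mu^2/24&&\text{if }N\leq2,\label{norm2}\\
(\Psi|e_{\omega^{-a}})-(\Psi|e_{\omega^a})&=\mu\Big(\frac12-\frac aN\Big)\quad(0<a<N)&&\text{if }N\geq3.\label{norm1}
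\end{align}
\end{defn}

This is Racinet's set, with the parameter scaled so that it equals $2\pi\ii$ for the KZ series. (This is the scaling announced in the introduction of \cite{Y2}. It requires the constant $(N-2)/2$ in Definition 1.2.1(iv) there to be read as $(N-2)/2N$.)

For $\Phi\in\mathcal G$, let $\mathrm{aut}_\Phi$ be the automorphism of $\V$ which fixes $e_1$ and acts as $\Ad(\Phi)$ on $e_0$ and on the $[g]$. Set $\Phi\circledast\Psi:=\mathrm{aut}_\Phi(\Psi)\Phi$. We use three known results.

\begin{itemize}
\item[(R1)] (\cite{R}, \S2.) There is an element $\Psi_\KZ\in\DMR_{2\pi\ii}(\mathbb C)$ such that $H_{\Psi_\KZ}$ is the unique group-like element of $\W$ in which $y_{1,1}$ has coefficient $0$, and $y_{k_1,g_1}\cdots y_{k_r,g_r}$ has coefficient
$$\sum_{n_1>\cdots>n_r>0}\frac{g_1^{n_1}\cdots g_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}$$
whenever $(k_1,g_1)\neq(1,1)$.
\item[(R2)] (\cite{R}, Theorem I.) $(\DMR_0(\kk),\circledast)$ is a group, and it acts transitively on $\DMR_\mu(\kk)$ by left multiplication.
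\item[(R3)] (\cite{EF0}, and \cite{Y1} for this form.) If $\Phi\in\DMR_0(\kk)$, then the map
$$\alpha_\Phi:\ v\cdot1_\DR\mapsto\Gamma_\Phi(-e_1)^{-1}\mathrm{aut}_\Phi(v)\Phi\cdot1_\DR$$
is an automorphism of the coalgebra $(\M,\Delta^\M)$.
\end{itemize}

\subsection{The comparison morphisms}\label{sect:comp}

Let $\mu\in\kk^\times$ and $\Psi\in\mathcal G$. Set $\xi:=e^{\mu e_0/N}[\omega]$, and define an algebra morphism
$$
\comp:\V^\B\to\V,\qquad X_0\mapsto\Psi\xi\Psi^{-1},\quad X_1\mapsto e^{\mu e_1}.
$$
It restricts to $\comp^\W:\W^\B\to\W$. Since $\xi\cdot1_\DR=1_\DR$, it also gives a map $\comp^\M:\M^\B\to\M$, $v\cdot1_\B\mapsto\comp(v)\Psi\cdot1_\DR$. The two identities to be studied are
\begin{align}
(\comp^\W)^{\otimes2}\circ\Delta^{\W,\B}&=\Ad(B_\Psi)\circ\Delta^\W\circ\comp^\W,\tag{W}\label{W}\\
(\comp^\M)^{\otimes2}\circ\Delta^{\M,\B}&=B_\Psi\cdot(\Delta^\M\circ\comp^\M),\tag{M}\label{M}
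\end{align}
where
$$
B_\Psi:=\frac{\Gamma_\Psi(-e_1)\Gamma_\Psi(-f_1)}{\Gamma_\Psi(-e_1-f_1)}.
$$
For $N=1$, these are the identities of \cite{EF1}, Theorems 10.9 and 11.13.

Set $c:=\Ad(\Gamma_\Psi(-e_1)^{-1})\circ\comp$ and $c^\M:=\Gamma_\Psi(-e_1)^{-1}\comp^\M$. As $e_1$ is primitive, \eqref{W} (resp.\ \eqref{M}) says that $c|_{\W^\B}$ (resp.\ $c^\M$) is compatible with the coproducts. Set also
\begin{equation}\label{def:R}
R(q):=1+\Psi^\natural\,\frac{q\xi}{1-q\xi}\,(\Psi^\natural)^{-1}(1-e^{\mu e_1}).
\end{equation}
Since $\xi^N=e^{\mu e_0}$, each homogeneous component of $R(q)$ is an element of $\W$ with coefficients in $\kk[q,(1-q^N)^{-1}]$.

\begin{lem}\label{lem:reform}
1) \eqref{W} holds if and only if $R(q)$ is group-like for $\Delta^\W$.

2) \eqref{M} holds if and only if \eqref{W} holds and $H_\Psi$ is group-like.
\end{lem}

\begin{proof}
1) The expansion of $R(q)$ at $q=0$ is $c(S^+(q))$. Its expansion at $q=\infty$ is the image by $c$ of
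$$1-\sum_{k\geq0}q^{-k}X_0^{-k}(1-X_1)=S^-(q^{-1})X_1.$$
Both expansion maps are injective on $\kk[q,(1-q^N)^{-1}]$, and $c(X_1)=e^{\mu e_1}$ is group-like. The statement follows from \S\ref{sect:betti}.

2) For $w\in\W^\B$, one has $c^\M(w\cdot1_\B)=c(w)H_\Psi\cdot1_\DR$. So \eqref{M} says that
$$c^{\otimes2}(\Delta^{\W,\B}(w))(H_\Psi\otimes H_\Psi)=\Delta^\W(c(w))\Delta^\W(H_\Psi)$$
for all $w$. Take $w=1$, and then use the invertibility of $H_\Psi$.
\end{proof}

\part{The cyclotomic comparison theorem}

\section{Polar parts}\label{sect:polar}

In \S\ref{sect:Y} we introduce group-like series $Y_n$ and two operations on them. In \S\ref{sect:pp} we use them to express the polar parts of $R(q)$. Throughout this section, either $n=0$, or $\kk=\mathbb C$ and $n\in\mathbb Z$.

\subsection{The series $Y_n$}\label{sect:Y}

Write $\V[\![u]\!]:=\prod_d\V_d[\![u]\!]$ and $\V(\!(u)\!):=\prod_d\V_d(\!(u)\!)$, where $\V_d$ is the part of degree $d$, and similarly for $\W$. Set $\epsilon_n:=\sum_gg^n[g]$. This element commutes with $e_0$, and $\epsilon_n^2=N\epsilon_n$. By the definition of $\Delta^\W$, the series
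\begin{equation}\label{def:Y}
Y_n(u):=1+\sum_{k,g}g^ny_{k,g}u^{-k}=1-\epsilon_n(u-e_0)^{-1}e_1
\end{equation}
is group-like.

Let $\tau_n:\V\to\V[\![u]\!]$ be the algebra morphism given by $e_0\mapsto e_0-u$, $e_1\mapsto e_1$, $[g]\mapsto g^n[g]$. Let $w\mapsto w^\vee$ be the anti-automorphism of $\W$ given by $y_{k,g}\mapsto(-1)^ky_{k,g^{-1}}$. Over $\mathbb C$, one has
\begin{equation}\label{tauY}
\tau_n(Y_m(z))=Y_{m+n}(z+u),\qquad Y_m(z)^\vee=Y_{-m}(-z).
\end{equation}
The coefficients of the $Y_m(z)$ generate $\W$. So $\tau_0$ and $(-)^\vee$ are compatible with $\Delta^\W$ over $\mathbb C$. Being defined over $\mathbb Q$, they are compatible with it over any $\kk$.

\subsection{The polar parts of $R(q)$}\label{sect:pp}

For $\mu\in\kk^\times$ and $\Psi\in\mathcal G$, set
$$
T_n(u):=\tau_n(H_\Psi)\,Y_n(u)\,\tau_n(H_\Psi^\vee),\qquad\theta(t):=\Gamma_\Psi(t)\Gamma_\Psi(-t)\frac{e^{\mu t}-1}{\mu t}.
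$$

\begin{prop}\label{prop:polar}
One has $R(\omega^ne^{-\mu u/N})-T_n(u)\theta(e_1)\in\W[\![u]\!]$.
\end{prop}

\begin{proof}
Both terms lie in $\W(\!(u)\!)$. We write $\equiv$ for congruence modulo $\V[\![u]\!]$.

The definition of $H_\Psi$ and the equality $([g]-1)\epsilon_0=0$ give
\begin{equation}\label{left}
(H_\Psi-\Psi^\natural)\epsilon_0\in\V e_0.
\end{equation}
Let $v\mapsto v^*$ be the anti-automorphism of $\V$ given by $e_0\mapsto-e_0$, $e_1\mapsto-e_1$, $[g]\mapsto[g^{-1}]$. It takes $e_g$ to $-e_g$, and therefore $\Psi$ to $\Psi^{-1}$. One has $w^*e_1=e_1w^\vee$ for $w=y_{k,g}$, and hence for all $w\in\W$. Applying $(-)^*$ to \eqref{left} and multiplying on the right by $e_1$, we get
\begin{equation}\label{right}
\epsilon_0\big(e_1H_\Psi^\vee-\Psi^{-1}\Gamma_\Psi(e_1)^{-1}e_1\big)\in e_0\V.
\end{equation}

The morphism $\tau_n$ fixes each $e_g$ and adds a central element to $e_0$. As $\log\Psi$ is a Lie series with $(\log\Psi|e_0)=0$, it fixes $\Psi$. Apply $\tau_n$ to \eqref{left} and \eqref{right}. The right-hand sides become $\V[\![u]\!](u-e_0)$ and $(u-e_0)\V[\![u]\!]$. Together with \eqref{def:Y}, this gives
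\begin{align*}
T_n(u)&\equiv-N^{-1}\,\tau_n(H_\Psi)\epsilon_n\cdot(u-e_0)^{-1}\cdot\epsilon_ne_1\tau_n(H_\Psi^\vee)\\
&\equiv-\Psi^\natural\epsilon_n(u-e_0)^{-1}\Psi^{-1}\Gamma_\Psi(e_1)^{-1}e_1.
\end{align*}

Now let $q=\omega^ne^{-\mu u/N}$ and $z:=u-e_0$. Then $q\xi=\omega^n[\omega]e^{-\mu z/N}$, so
\begin{equation}\label{expansion}
\frac{q\xi}{1-q\xi}=\sum_{a=1}^N\omega^{na}[\omega^a]\frac{e^{-a\mu z/N}}{1-e^{-\mu z}}=\sum_{a=1}^N\omega^{na}[\omega^a]\Big(\frac1{\mu z}+\frac12-\frac aN+O(z)\Big).
\end{equation}
By \eqref{def:R}, it follows that
$$R(q)\equiv-\Psi^\natural\epsilon_n(u-e_0)^{-1}\Psi^{-1}\Gamma_\Psi(-e_1)\frac{e^{\mu e_1}-1}\mu\equiv T_n(u)\theta(e_1).\qedhere$$
\end{proof}

\section{The KZ series}\label{sect:KZ}

In this section $\kk=\mathbb C$. We construct a doubly infinite product in \S\ref{sect:prod}, and identify it in \S\ref{sect:ident} with the function $R(q)$ attached to $(2\pi\ii,\Psi_\KZ)$. Limits and estimates are taken in the finite-dimensional quotients $\W/\W_{>d}$.

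\subsection{Regularized products}\label{sect:prod}

Set $h_M:=1+\frac12+\cdots+\frac1M$, and let $\gamma$ be Euler's constant.

\begin{lem}\label{lem:prod}
1) For $n\in\mathbb Z$, the limits
\begin{align*}
H_n^+(u)&:=\lim_{M\to\infty}e^{h_Me_1}\,Y_{n+M}(u+M)\cdots Y_{n+1}(u+1),\\
H_n^-(u)&:=\lim_{M\to\infty}Y_{n-1}(u-1)\cdots Y_{n-M}(u-M)\,e^{-h_Me_1}
\end{align*}
exist, locally uniformly for $u\notin\mathbb Z_{<0}$ and for $u\notin\mathbb Z_{>0}$ respectively.

2) The function $T(s):=H_0^+(s)Y_0(s)H_0^-(s)$ tends to $e^{\pm\pi\ii e_1}$ as $\mathrm{Im}(s)\to\pm\infty$, uniformly in $\mathrm{Re}(s)$.
\end{lem}

\begin{proof}
Fix a branch of $\log z$ with imaginary part in $[-2\pi,2\pi]$, defined along the segments $[z-1,z]$ under consideration. Set
$$
p_g(z):=\frac{z^{e_1}y_{1,g}z^{-e_1}}z,\qquad K_m(z):=\Big(1-\sum_{g\neq1}\frac{g^{m+1}}{g-1}p_g(z)\Big)z^{e_1}.
$$
The elements $z^{\pm e_1}$ are polynomials in $\log z$, and $y_{1,1}=-e_1$. So for $|z|\to\infty$,
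$$
z^{e_1}Y_m(z)(z-1)^{-e_1}=1+\sum_{g\neq1}g^mp_g(z)+O(|z|^{-3/2}).
$$
The differences $p_g(z)-p_g(z-1)$ and the products of two $p_g$'s are also $O(|z|^{-3/2})$. Since $\frac{g^{m+1}}{g-1}-\frac{g^m}{g-1}=g^m$, we obtain, uniformly in $m$,
\begin{equation}\label{gauge}
Y_m(z)=K_m(z)^{-1}\big(1+O(|z|^{-3/2})\big)K_{m-1}(z-1).
\end{equation}

Substitute \eqref{gauge} into the factors of large argument of the two products. The inner factors $K$ cancel, and the products of the terms $1+O(|z|^{-3/2})$ converge absolutely. At the outer ends,
$$
e^{h_Me_1}K_{n+M}(u+M)^{-1}\to e^{\gamma e_1},\qquad K_{n-M-1}(u-M-1)e^{-h_Me_1}\to e^{(\pm\pi\ii-\gamma)e_1},
$$
if the branch is such that $\arg z$ tends to $0$ on the right and to $\pm\pi$ on the left. This proves 1).

When $\pm\mathrm{Im}(s)$ is large, apply \eqref{gauge} with the principal branch at all the points $s+m$. Then
$$T(s)=e^{\gamma e_1}\prod_{m\in\mathbb Z}\big(1+O(|s+m|^{-3/2})\big)\,e^{(\pm\pi\ii-\gamma)e_1}.$$
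As $\sum_m|s+m|^{-3/2}=O(|\mathrm{Im}(s)|^{-1/2})$, this proves 2).
\end{proof}

\subsection{Identification of $R(q)$}\label{sect:ident}

\begin{prop}\label{prop:KZ}
Let $(\mu,\Psi)=(2\pi\ii,\Psi_\KZ)$. Then
\begin{equation}\label{reduction}
R(e^{-2\pi\ii s/N})=T(s)\,e^{\pi\ii e_1}\qquad(s\in\mathbb C\smallsetminus\mathbb Z),
\end{equation}
and the identities \eqref{W} and \eqref{M} hold.
\end{prop}

\begin{proof}
The element $H_0^+(0)$ is a limit of products of group-like elements, so it is group-like. Expanding the product shows that its coefficients are those prescribed in (R1). So $H_0^+(0)=H_\Psi$. By \eqref{tauY} and $e_1^\vee=-e_1$, one then has $H_0^-(0)=H_\Psi^\vee$. By \eqref{tauY} and locally uniform convergence, the Taylor series of $H_n^+(u)$ and $H_n^-(u)$ at $0$ are $\tau_n(H_\Psi)$ and $\tau_n(H_\Psi^\vee)$.

Since $h_{M+n}-h_M\to0$, one has for every $n\in\mathbb Z$
$$
T(s)=H_n^+(s+n)\,Y_n(s+n)\,H_n^-(s+n).
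$$
The case $n=N$ shows that $T$ is $N$-periodic. The general case shows that its Laurent series at $s=-n$, in the variable $u=s+n$, is $T_n(u)$.

By (R1), $(\Psi|e_0^{n-1}e_1)=-\zeta(n)$ for $n\geq2$. So $\Gamma_\Psi(t)=e^{\gamma t}\Gamma(1+t)$, and the reflection formula gives $\theta(t)=e^{\pi\ii t}$. Proposition \ref{prop:polar} then shows that the difference of the two sides of \eqref{reduction} is entire.

This difference is $N$-periodic. It tends to $0$ as $\mathrm{Im}(s)\to\pm\infty$, by Lemma \ref{lem:prod}, 2) and the equalities $R(\infty)=e^{2\pi\ii e_1}$ and $R(0)=1$. So it vanishes by Liouville's theorem.

The right-hand side of \eqref{reduction} is group-like, and therefore so is $R(q)$. Lemma \ref{lem:reform} gives \eqref{W} and \eqref{M}.
\end{proof}

\section{Double shuffle series and harmonic coproducts}\label{sect:cyc}

In \S\ref{sect:norm} we show that \eqref{M} forces the conditions \eqref{norm2} and \eqref{norm1}. The first main theorem is proved in \S\ref{sect:thm}.

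\subsection{The normalization conditions}\label{sect:norm}

\begin{lem}\label{lem:norm}
Let $\mu\in\kk^\times$ and $\Psi\in\mathcal G$. If \eqref{M} holds, then $\Psi\in\DMR_\mu(\kk)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reform}, $H_\Psi$ and $R:=R(e^{-\mu u/N})$ are group-like. By \S\ref{sect:Y}, so is $T_0=T_0(u)$. By Proposition \ref{prop:polar}, $R=T_0\theta(e_1)+E$ with $E\in\W[\![u]\!]$. It follows that
\begin{equation}\label{defect}
(T_0\otimes T_0)\big(\theta(e_1+f_1)-\theta(e_1)\theta(f_1)\big)=E\otimes R+R\otimes E-E\otimes E-\Delta^\W(E).
\end{equation}
For $d\geq1$, the components of degree $d$ of $T_0$ and of $R$ are of the form $y_du^{-d}+O(u^{1-d})$, where $y_d:=\sum_gy_{d,g}$. So in bidegree $(d,d')$, the right-hand side of \eqref{defect} has a pole of order at most $\max(d,d')$.

Suppose that $\theta(e_1+f_1)-\theta(e_1)\theta(f_1)$ is nonzero. Let $\sum_{i+j=r}a_{ij}e_1^if_1^j$ be its part of lowest degree, and let $d>r+1$. In bidegree $(d,d)$, the coefficient of $u^{r-2d}$ in the left-hand side of \eqref{defect} is
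$$\sum_{i+j=r}a_{ij}\,y_{d-i}e_1^i\otimes y_{d-j}e_1^j.$$
This is nonzero, while $2d-r>d$, which is a contradiction.

So $\theta$ is multiplicative. As $\theta(t)=1+\mu t/2+\cdots$, we get $\theta(t)=e^{\mu t/2}$. The coefficient of $t^2$ in this equality gives $(\Psi|e_0e_1)=\mu^2/24$.

The left-hand side of \eqref{defect} is now zero. The coefficient of $u^{-2}$ in bidegree $(1,2)$ shows that the component of degree $1$ of $E$ vanishes at $u=0$. Let $0<a<N$. The coefficient of $u^0y_{1,\omega^a}$ in $R$ is $\mu(\frac12-\frac aN)$, by \eqref{expansion}. Its coefficient in $T_0\theta(e_1)$ is $(\Psi|e_{\omega^{-a}})-(\Psi|e_{\omega^a})$. This gives \eqref{norm1}.
\end{proof}

\subsection{The comparison theorem in level $N$}\label{sect:thm}

\begin{thm}\label{thm:cyc}
Let $N\geq1$, $\mu\in\kk^\times$ and $\Psi\in\mathcal G$. The following are equivalent:

(i) $\Psi\in\DMR_\mu(\kk)$;

(ii) the identity \eqref{M} holds;

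(iii) both identities \eqref{W} and \eqref{M} hold.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:reform} and \ref{lem:norm}, it remains to show that (i) implies (ii). As $\kk\to\kk\otimes_{\mathbb Q}\mathbb C$ is injective, we may assume that $\kk$ is a $\mathbb C$-algebra.

Multiplication by $(\mu/2\pi\ii)^d$ in degree $d$ preserves the de Rham coproducts. It takes $\Psi_\KZ$ to an element $\Psi'\in\DMR_\mu(\kk)$, and the map $c^\M_{2\pi\ii,\Psi_\KZ}$ to $c^\M_{\mu,\Psi'}$. By Proposition \ref{prop:KZ}, the latter is compatible with the coproducts.

By (R2), $\Psi=\Phi\circledast\Psi'$ for some $\Phi\in\DMR_0(\kk)$. Modulo words with at least two letters $e_g$, one has $\Phi\circledast\Psi'\equiv\Phi+\Psi'-1$, so $\Gamma_\Psi=\Gamma_\Phi\Gamma_{\Psi'}$. As $\mathrm{aut}_\Phi(\xi)=\Phi\xi\Phi^{-1}$, one has $\comp_{\mu,\Psi}=\mathrm{aut}_\Phi\circ\comp_{\mu,\Psi'}$. Therefore $c^\M_{\mu,\Psi}=\alpha_\Phi\circ c^\M_{\mu,\Psi'}$, which is compatible with the coproducts by (R3).
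\end{proof}

\begin{rem}
Furusho \cite{F1,F2} proved that Drinfeld associators, and the cyclotomic associators of \cite{E}, satisfy the double shuffle relations. So Theorem \ref{thm:cyc} applies to all of them. (A choice of generator of $G$ other than $\omega$ is reduced to ours by an automorphism of $G$.) For $N=1$, one recovers Theorems 10.9 and 11.13 of \cite{EF1}.
\end{rem}

\begin{cor}\label{cor:EY}
For every $N\geq1$, the coproducts $\hat\Delta^{\W,\B}_N$ and $\hat\Delta^{\M,\B}_N$ of \cite{Y2}, normalized as in \S\ref{sect:torsor}, are the completions of $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$ relative to \eqref{quot}.
\end{cor}

\begin{proof}
It is shown in \cite{Y2} that $c$ and $c^\M$ extend to isomorphisms from the completions of $\W^\B$ and $\M^\B$ onto $\W$ and $\M$. The two coproducts are defined there by transport of $\Delta^\W$ and $\Delta^\M$, for $\Psi\in\DMR_\mu(\kk)$. By Theorem \ref{thm:cyc}, they agree with $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$ on the dense submodules $\W^\B$ and $\M^\B$.
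\end{proof}

\part{The profinite comparison theorem}

\section{The profinite harmonic coproducts}

We collect properties of profinite group rings in \S\ref{sect:rings}, recall the matrix formulas for the Betti coproducts in \S\ref{sect:matrix}, and use them in \S\ref{sect:ext} to extend the coproducts.

\subsection{Profinite group rings}\label{sect:rings}

Let $F$ be the profinite completion of $F_2$. Let $C_i\subset F$ be the closed subgroup generated by $X_i$, and set $X_\infty:=(X_0X_1)^{-1}$. For a profinite set $Z$, we view $\Zh[\![Z]\!]$ as the module of $\Zh$-valued measures on $Z$. Set
$$
\tilde\V:=\Zh[\![F]\!],\qquad\tilde\W:=\Zh\oplus\tilde\V(X_1-1),\qquad\tilde\M:=\tilde\V/\tilde\V(X_0-1)=\Zh[\![F/C_0]\!].
$$
For a free profinite group on $x_1,\dots,x_n$, the augmentation ideal of the completed group ring is a free left module on the $x_i-1$ (see \cite{Ih2}). So $w\mapsto w\cdot1_\B$ is an isomorphism $\tilde\W\to\tilde\M$.

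In $\tilde\V^{\otimes2}=\Zh[\![F\times F]\!]$, we write $X_i,Y_i$ for $X_i\otimes1$ and $1\otimes X_i$. We set $\mathcal A:=\Zh[\![C_1\times C_1]\!]$. This is a commutative subring of $\tilde\W^{\otimes2}$, whose elements we write as functions of $(X_1,Y_1)$.

\begin{lem}\label{lem:inverse}
Left multiplication by $X_1-1$ has a continuous linear left inverse $r$ on $\tilde\M$. The same holds for left and for right multiplication by $X_1-1$ on $\tilde\V$.
\end{lem}

\begin{proof}
On $\Zh[\![C_1]\!]$, a left inverse is $a\mapsto(a-\varepsilon(a))/(X_1-1)$. The morphism $F\to C_1$ which kills $X_0$ gives an equivariant map to $C_1$ from each of the three $C_1$-sets in question. Each of them is therefore the product of $C_1$ with the fiber over $1$.
\end{proof}

In particular, $X_1-1$ and $Y_1-1$ can be cancelled on either side in $\tilde\V^{\otimes2}$, and on the left in $\tilde\M^{\otimes2}$.

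\begin{lem}\label{lem:inv}
1) The centralizer of $X_0$ in $\tilde\V$ is $\Zh[\![C_0]\!]$. The centralizer of $X_1Y_1$ in $\tilde\V^{\otimes2}$ is $\mathcal A$.

2) The invariants of $X_0$ (resp.\ $Y_0$) in $\tilde\M^{\otimes2}$ are $1_\B\otimes\tilde\M$ (resp.\ $\tilde\M\otimes1_\B$).
\end{lem}

\begin{proof}
One has $C_i\cap gC_ig^{-1}=1$ for $g\notin C_i$ (\cite{RZ}, Theorem 9.1.12). So in each case a group $C\simeq\Zh$ acts on a profinite set $Z$, trivially on a closed subset $Z_0$ and freely outside it. We must show that an invariant measure $\nu$ is supported on $Z_0$.

Let $U$ be an open and closed subset disjoint from $Z_0$, and let $m\geq1$. Replacing $C$ by an open subgroup, we may assume that it preserves $U$. The action on $U$ is free. By compactness, $U$ then has a finite equivariant quotient in which all stabilizers lie in the subgroup of index $m$. All orbits in this quotient have cardinality divisible by $m$, and $\nu$ is constant on each of them. So $\nu(U)\in m\Zh$ for every $m$, and $\nu(U)=0$.
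\end{proof}

\subsection{The matrix formulas}\label{sect:matrix}

The following is proved in \cite{EF1}, \S\S7 and 8. Let $P$ be the pure mapping class group of the sphere with five marked points, with its standard elements $x_{ij}$. It is generated by $x_{12},x_{23},x_{34},x_{45},x_{15}$. The morphisms $\pr_i:P\to F_2$ which forget the $i$-th point take these five elements to
$$
\pr_1:(1,X_0,X_1,X_0,1),\quad\pr_2:(1,1,X_1,X_\infty,X_1),\quad\pr_5:(X_1,X_0,X_1,1,1).
$$
Set $\pr_{12}:=(\pr_1,\pr_2)$. The morphism $\ell:X_0\mapsto x_{23}$, $X_1\mapsto x_{12}$ is a section of $\pr_5$, whose kernel is free on $x_{15},x_{25},x_{35}$.

The kernel of $\pr_5:\mathbb ZP\to\mathbb ZF_2$ is a free left module on the $x_{i5}-1$, $1\leq i\leq3$. The equalities
$$(x_{i5}-1)p=\sum_j\varpi(p)_{ij}(x_{j5}-1)$$
define a ring morphism $\varpi:\mathbb ZP\to M_3(\mathbb ZP)$. Set $\rho:=\pr_{12}\circ\varpi\circ\ell$ and $Y':=Y_1^{-1}Y_0Y_1$. Then
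\begin{equation}\label{rho}
\rho(X_0)=\begin{pmatrix}X_0&0&0\\0&(1-X_1)X_0+Y'&(1-X_1)X_0X_1\\0&X_0-Y'X_1^{-1}&X_0X_1\end{pmatrix},\qquad\rho(X_1-1)=\col_1\cdot\row,
\end{equation}
where $\row:=(X_1-1,\,1-Y_1,\,0)$ and $\col_1:=(Y_1,-1,0)^t$. Note that $\row\cdot\col_1=X_1Y_1-1$. The vector
$$\col_0:=\big(0,\ 1-X_1,\ 1-X_1^{-1}\big)^t\,Y_1^{-1}\cdot1_\B^{\otimes2}$$
is fixed by $\rho(X_0)$. With $D:=(X_1-1)(1-Y_1^{-1})$, one has for $a\in\mathbb ZF_2$
\begin{equation}\label{matrix}
D\,\Delta^{\W,\B}(a(X_1-1))=\row\cdot\rho(a)\cdot\col_1\,D,\qquad D\,\Delta^{\M,\B}(a\cdot1_\B)=\row\cdot\rho(a)\cdot\col_0.
\end{equation}

\subsection{Extension of the coproducts}\label{sect:ext}

\begin{prop}\label{prop:cont}
The coproducts $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$ extend uniquely to continuous maps $\tilde\Delta^\W:\tilde\W\to\tilde\W^{\otimes2}$ and $\tilde\Delta^\M:\tilde\M\to\tilde\M^{\otimes2}$. The equalities \eqref{matrix} hold for all $a\in\tilde\V$.
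\end{prop}

\begin{proof}
The group $\mathrm{GL}_3(\tilde\V^{\otimes2})$ is profinite, so $\rho$ extends continuously to $\tilde\V$. The map $a\mapsto(r\otimes r)(Y_1\,\row\cdot\rho(a)\cdot\col_0)$ is continuous and kills $\tilde\V(X_0-1)$. By \eqref{matrix}, it induces an extension of $\Delta^{\M,\B}$. The isomorphism $\tilde\W\simeq\tilde\M$ then gives an extension of $\Delta^{\W,\B}$. Uniqueness, and all the algebraic identities, follow by density.
\end{proof}

\begin{lem}\label{lem:col}
Let $\mathbf c=(c_1,c_2,c_3)^t\in(\tilde\M^{\otimes2})^3$ be fixed by $\rho(X_0)$, and suppose that $\row\cdot\mathbf c=Dm$ with $m\in\tilde\M^{\otimes2}$. If $(\varepsilon\otimes\id)(m)=(\id\otimes\varepsilon)(m)=b1_\B$ with $b\in\Zh$, then $m=b1_\B^{\otimes2}$.
\end{lem}

\begin{proof}
Set $d:=c_2+X_1c_3$. By \eqref{rho}, the invariance of $\mathbf c$ implies
$$X_0c_1=c_1,\qquad X_0d=d,\qquad(1-Y')c_2=(1-X_1)d.$$
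By Lemma \ref{lem:inv}, $c_1$ and $d$ lie in $1_\B\otimes\tilde\M$.

Let $\pi:\tilde\M\to\tilde\M$ be the map $x\mapsto x-\varepsilon(x)1_\B$. Then $\pi r$ kills $(X_1-1)1_\B$. So $(\pi r\otimes\id)(c_2)$ is fixed by $Y'$, and lies in $\tilde\M\otimes X_1^{-1}1_\B$ by Lemma \ref{lem:inv}. It follows that $\pi r\otimes\pi r$ kills both terms on the right of
$$
(X_1-1)(Y_1-1)m=Y_1\,\row\cdot\mathbf c=(X_1-1)Y_1c_1+(1-Y_1)Y_1c_2.
$$
So $(\pi\otimes\pi)(m)=0$. Expanding this equality gives the result.
\end{proof}

\section{The group $\GT$ and the harmonic coproducts}

In \S\ref{sect:GT} we attach an intertwining matrix to each element of $\GT$. It is applied to the algebra coproduct in \S\ref{sect:alg} and to the module coproduct in \S\ref{sect:mod}, where the second main theorem is proved. The partial converse is in \S\ref{sect:conv}.

\subsection{The intertwining matrix}\label{sect:GT}

An element of $\GT$ (\cite{Dr}) is a pair $(\lambda,f)$, with $\lambda\in\Zh^\times$ and $f=f(X_0,X_1)$ in the closed commutator subgroup of $F$. It satisfies the two-cycle, hexagon and pentagon relations, and
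\begin{equation}\label{phi}
\varphi:\ X_0\mapsto fX_0^\lambda f^{-1},\qquad X_1\mapsto X_1^\lambda
\end{equation}
is an automorphism of $F$. The group $\GT$ contains $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ (\cite{Ih1}).

We use two known facts (\cite{Ih1,LS,HS}). First, $f(X_1,X_0)=f^{-1}$, and $\varphi$ commutes up to inner automorphisms with the cyclic permutation of $X_0,X_1,X_\infty$. Second, the profinite completion $\hat P$ of $P$ has an automorphism $\varphi_P$ given by
\begin{gather*}
x_{12}\mapsto x_{12}^\lambda,\qquad x_{45}\mapsto x_{45}^\lambda,\qquad x_{23}\mapsto\Ad(f(x_{23},x_{12}))(x_{23}^\lambda),\\
x_{34}\mapsto\Ad(f(x_{34},x_{45}))(x_{34}^\lambda),\qquad x_{15}\mapsto\Ad\big(f(x_{23},x_{12})f(x_{15},x_{45})\big)(x_{15}^\lambda).
\end{gather*}

Fix $(\lambda,f)\in\GT$. We denote by a bar the action of $\varphi^{\otimes2}$ on $\tilde\V^{\otimes2}$ and on matrices over it. The element $[\lambda]_X:=(X^\lambda-1)/(X-1)$ of the completed group ring of $\Zh=\langle X\rangle$ is a unit, with inverse $[\lambda^{-1}]_{X^\lambda}$. So $\varphi$ restricts to an automorphism of $\tilde\W$. Likewise
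$$\varphi^\M(a\cdot1_\B):=\varphi(a)f\cdot1_\B$$
defines a bijection of $\tilde\M$, such that $\varphi^\M(am)=\varphi(a)\varphi^\M(m)$.

\begin{lem}\label{lem:Q}
There is $Q\in\mathrm{GL}_3(\tilde\V^{\otimes2})$ such that $\overline{\rho(a)}=Q\rho(\varphi(a))Q^{-1}$ for all $a\in\tilde\V$.
\end{lem}

\begin{proof}
On generators, one finds
$$\varphi_P\ell=\ell\varphi,\qquad\pr_5\varphi_P=\varphi\,\pr_5,\qquad\pr_1\varphi_P=\Ad(f^{-1})\varphi\,\pr_1,\qquad\pr_2\varphi_P=\varphi'\pr_2,$$
where $\varphi'$ is given by $X_1\mapsto\Ad(f(X_1,X_\infty))(X_1^\lambda)$ and $X_\infty\mapsto X_\infty^\lambda$. This is the conjugate of $\varphi$ by the cyclic permutation, so it differs from $\varphi$ by an inner automorphism. There is therefore $\kappa\in F\times F$ with $\varphi^{\otimes2}\pr_{12}=\Ad(\kappa)\,\pr_{12}\,\varphi_P$.

The group $\hat P$ is the semidirect product of $F$ with the free profinite group on $x_{15},x_{25},x_{35}$. So the kernel of $\pr_5$ in $\Zh[\![\hat P]\!]$ is a free left module on the $x_{i5}-1$. It is preserved by $\varphi_P$. Hence $\varphi_P(x_{i5}-1)=\sum_jJ_{ij}(x_{j5}-1)$ for an invertible matrix $J$.

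Applying $\varphi_P$ to the equalities which define $\varpi$ gives $\varphi_P(\varpi(p))=J\varpi(\varphi_P(p))J^{-1}$. Take $p=\ell(a)$ and apply $\Ad(\kappa)\pr_{12}$. This gives the result, with $Q:=\kappa\,\pr_{12}(J)$.
\end{proof}

\subsection{The algebra coproduct}\label{sect:alg}

\begin{lem}\label{lem:alg}
There is $B\in\mathcal A^\times$ such that
\begin{equation}\label{algB}
\varphi^{\otimes2}\circ\tilde\Delta^\W=\Ad(B)\circ\tilde\Delta^\W\circ\varphi,
\end{equation}
and $\overline\row\cdot Q=v\cdot\row$, where $v\in\mathcal A^\times$ satisfies $vD=\overline DB$. Moreover $B(1,X_1)=B(X_1,1)=b$ for some $b\in\Zh^\times$.
\end{lem}

\begin{proof}
Set $Z:=X_1Y_1$. By \eqref{rho}, $\rho(X_1)\col_1=\col_1Z$, and so $\rho([\lambda]_{X_1})\col_1=\col_1[\lambda]_Z$. Lemma \ref{lem:Q} for $a=X_1-1$ then gives
\begin{equation}\label{rank1}
\overline{\col_1}\cdot\overline\row\cdot Q=Q\cdot\col_1[\lambda]_Z\cdot\row.
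\end{equation}
The second entry of $\overline{\col_1}$ is $-1$. So the second row of \eqref{rank1} shows that $\overline\row\cdot Q=v\cdot\row$ for some $v\in\tilde\V^{\otimes2}$. Substitute this in \eqref{rank1}, and cancel $X_1-1$ in the first column. We get
$$Q^{-1}\,\overline{\col_1}\,v=\col_1[\lambda]_Z.$$
The second entry shows that $v$ has a left inverse. As the ring is profinite, $v$ is invertible. For $a\in\tilde\V$, it follows that
\begin{equation}\label{sandwich}
\overline{\row\cdot\rho(a)\cdot\col_1}=v\cdot\row\cdot\rho\big(\varphi(a)[\lambda]_{X_1}\big)\cdot\col_1\cdot v^{-1}.
\end{equation}

For $a=1$, this says that $v$ commutes with $Z^\lambda$, and therefore with $Z$. By Lemma \ref{lem:inv}, $v\in\mathcal A^\times$. One has $\overline D=\delta D$, with $\delta:=[\lambda]_{X_1}[\lambda]_{Y_1^{-1}}\in\mathcal A^\times$. Set $B:=v\delta^{-1}$.

Let $w=a(X_1-1)$, so that $\varphi(w)=\varphi(a)[\lambda]_{X_1}(X_1-1)$. Multiplying \eqref{sandwich} on the right by $\overline D$ and using \eqref{matrix} on both sides, we get
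$$\delta D\,\overline{\tilde\Delta^\W(w)}=vD\,\tilde\Delta^\W(\varphi(w))B^{-1}.$$
Cancelling $D$ gives \eqref{algB}.

Applying $\varepsilon\otimes\id$ to \eqref{algB} shows that $B(1,X_1)$ is central in $\tilde\W$. It commutes with $X_0(X_1-1)$, and therefore with $X_0$. By Lemma \ref{lem:inv}, it is supported on $C_0\cap C_1=1$, so it equals the constant $B(1,1)$. The same argument applies to $B(X_1,1)$.
\end{proof}

\subsection{The comparison theorem}\label{sect:mod}

Define $w_f\in\tilde\W$ by $w_f\cdot1_\B=f\cdot1_\B$. In terms of Fox derivatives, $w_f=1+\frac{\partial f}{\partial X_1}(X_1-1)$. Let $B_f\in\mathcal A$ be the image of $w_f$ under the morphism $\tilde\V\to\mathcal A$ given by $X_0\mapsto X_1$, $X_1\mapsto Y_1$. Up to conventions, this is the adelic beta function of Anderson and Ihara (\cite{An,Ih2}).

\begin{thm}\label{thm:prof}
Let $(\lambda,f)\in\GT$. Then $B_f$ is invertible, and
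$$
\varphi^{\otimes2}\circ\tilde\Delta^\W=\Ad(B_f)\circ\tilde\Delta^\W\circ\varphi,\qquad(\varphi^\M)^{\otimes2}\circ\tilde\Delta^\M=B_f\cdot(\tilde\Delta^\M\circ\varphi^\M).
$$
In particular, $f$ satisfies the profinite double shuffle relation
\begin{equation}\label{ds}
B_f\,\tilde\Delta^\W(w_f)=w_f\otimes w_f.
\end{equation}
\end{thm}

\begin{proof}
Let $B,v,b$ be as in Lemma \ref{lem:alg}. Define $m\in\tilde\M^{\otimes2}$ and $\mathbf c\in(\tilde\M^{\otimes2})^3$ by
$$
(\varphi^\M)^{\otimes2}(m)=B\,\tilde\Delta^\M(f\cdot1_\B),\qquad(\varphi^\M)^{\otimes2}(\mathbf c)=Q\rho(f)\col_0.
$$
By Lemma \ref{lem:Q},
$$\overline{\rho(X_0)}\,Q\rho(f)\col_0=Q\rho(fX_0^\lambda)\col_0=Q\rho(f)\col_0,$$
so $\mathbf c$ is fixed by $\rho(X_0)$. By Lemma \ref{lem:alg} and \eqref{matrix},
$$\overline\row\cdot Q\rho(f)\col_0=vD\,\tilde\Delta^\M(f\cdot1_\B)=\overline DB\,\tilde\Delta^\M(f\cdot1_\B),$$
so $\row\cdot\mathbf c=Dm$. Finally $\varepsilon\circ\varphi^\M=\varepsilon$, so both $(\varepsilon\otimes\id)(m)$ and $(\id\otimes\varepsilon)(m)$ equal $b1_\B$. Lemma \ref{lem:col} gives $m=b1_\B^{\otimes2}$.

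Replace $B$ by $B/b$, which does not affect \eqref{algB}. Then \eqref{ds} holds with $B$ in place of $B_f$. This is the module identity evaluated at $1_\B$. It extends to $\tilde\M=\tilde\W\cdot1_\B$ by \eqref{algB}.

It remains to show that $B=B_f$. Let $\chi:\tilde\V^{\otimes2}\to\mathcal A$ be the morphism which is the identity on $\mathcal A$ and takes $X_0$ to $1$ and $Y_0$ to $X_1$. Then
$$
\chi\big(S^\pm(q)\otimes S^\pm(q)\big)=\frac{1-qX_1^{\pm1}}{1-q}\cdot\frac{1-q(X_1Y_1)^{\pm1}}{1-qX_1^{\pm1}}=\frac{1-q(X_1Y_1)^{\pm1}}{1-q}.
$$
So $\chi\circ\tilde\Delta^\W$ is the restriction to $\tilde\W$ of the morphism $X_0\mapsto1$, $X_1\mapsto X_1Y_1$. A morphism $\tilde\V\to\mathcal A$ with $X_0\mapsto1$ takes $w_f$ to the image of $f$, which is $1$. So $\chi$ takes $B\tilde\Delta^\W(w_f)$ to $B$, and $w_f\otimes w_f$ to $B_f$.
\end{proof}

\subsection{A partial converse}\label{sect:conv}

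Let $\Theta$ be the automorphism of $F$ given by $X_0\mapsto X_\infty$, $X_1\mapsto X_1$. Its outer class is the one induced by $z\mapsto1/z$. The prounipotent statement that double shuffle automorphisms preserve the inertia at $\infty$ is proved in \cite{EF4}. The idea of deriving it from the two antipodes appears in \cite{Re}.

\begin{prop}\label{prop:conv}
Let $\varphi$ be any automorphism of $F$ of the form \eqref{phi}, not assumed to come from $\GT$. If \eqref{algB} holds for some $B\in\mathcal A^\times$, then $\varphi\Theta=\Ad(X_1^a)\Theta\varphi$ for some $a\in\Zh$. In particular, $\varphi(X_\infty)$ is conjugate to $X_\infty^\lambda$.
\end{prop}

\begin{proof}
Let $x\mapsto x^*$ be the anti-automorphism of $\tilde\V$ induced by inversion in $F$. The formulas
$$\mathsf s(1):=1,\qquad\mathsf s(x(1-X_1)):=\Theta(x^*)(1-X_1^{-1})$$
define a continuous anti-automorphism of $\tilde\W$. It takes $X_1$ to $X_1^{-1}$, and $S^\pm(q)$ to
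$$1+\sum_{k\geq1}q^k(X_0^{\pm1}X_1^{\pm1})^k(1-X_1^{\mp1})=S^\pm(q)^{-1}.$$
So $\mathsf s$ is the antipode of $\tilde\Delta^\W$. By \eqref{algB}, $\Ad(B)\circ\tilde\Delta^\W$ is then a Hopf algebra coproduct, with antipode $\varphi\mathsf s\varphi^{-1}$.

Set $\beta:=B(X_1^{-1},X_1)^{-1}$, and $m_\eta(x\otimes y):=\mathsf s(x)\eta y$ for $\eta\in\{1,\beta\}$. For $w\in\tilde\W$,
$$
m_\beta\big(B\tilde\Delta^\W(w)B^{-1}\big)=m_1\big(\tilde\Delta^\W(w)B^{-1}\big)=\varepsilon(w)\,m_1(B^{-1})=\varepsilon(w)\beta.
$$
By uniqueness of the antipode, $\varphi\mathsf s=\Ad(\beta^{-1})\mathsf s\varphi$. Evaluate this at $X_0^{-1}(1-X_1)$ and cancel $1-X_1^{-1}$. We get
$$
\varphi\Theta(X_0)\,h=h\,\Theta\varphi(X_0),\qquad h:=\beta^{-1}[\lambda]_{X_1^{-1}}.
$$

The support of $h$ is a nonempty subset of $C_1$. Comparing supports gives $\varphi\Theta(X_0)X_1^a=X_1^{a'}\Theta\varphi(X_0)$ for some $a,a'\in\Zh$. As $\varphi$ acts by the scalar $\lambda$ on the abelianization of $F$, one has $a=a'$. So $\varphi\Theta$ and $\Ad(X_1^a)\Theta\varphi$ agree on $X_0$. They also agree on $X_1$.
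\end{proof}

\end{document}
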